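\documentclass[letterpaper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{The sharp growth condition for K\"ahler embeddings of large balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Witt Nystr\"om's canonical growth condition $\phi_{L,p}+O(1)$ gives a sufficient criterion for large balls of a K\"ahler form on $T_pX$ to embed into a polarized manifold $(X,L)$, and he conjectured a converse. We prove that the balls embed by dilations if and only if the form has a potential bounded by $\phi_{L,p}+o(\ln|z|)$. This also holds for big classes on compact K\"ahler manifolds. On a rational surface we show that the error term cannot be replaced by any fixed sublogarithmic function, so the conjecture is false. Finally, for ample $L$ we show that arbitrary sequences of K\"ahler embeddings give rise to growth conditions of full volume, coming from degenerations of the section ring.
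\end{abstract}

\maketitle

\section{Introduction}

A polarized toric manifold contains a copy of $\C^n$ around each fixed point, and the moment polytope records how fast positive metrics grow on it. In \cite{WN18} Witt Nystr\"om found a substitute for this picture at any point $p$ of a polarized projective manifold $(X,L)$, namely a psh function $\phi_{L,p}$ on $T_pX$, well-defined up to a bounded term. If a K\"ahler potential grows slower than $\phi_{L,p}$, then its K\"ahler form can be transplanted from any ball to $X$ and extended to a K\"ahler form in $c_1(L)$.

In this paper we determine exactly which forms can be transplanted in this way.

\subsection{Canonical growth conditions}

Let $L$ be an ample line bundle on a projective manifold $X$ of dimension $n$. Fix a smooth metric $\varphi$ of $L$ and a trivialization near $p$. The lowest order part $s_{hom}$ of the Taylor series of a section $s$ at $p$ is a homogeneous polynomial on $T_pX$, and one sets
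\begin{equation}\label{eqdef}
\phi_{L,p}:={\sup}^*\Big\{\frac1k\ln|s_{hom}|^2: s\in H^0(X,kL),\ |s|^2\le e^{k\varphi},\ k\ge1\Big\}.
\end{equation}
We write $B_R\subset\C^n$ for the open ball of radius $R$ and put $\ell(z):=\ln(1+|z|^2)$.

\begin{definition}\label{deffit}
A \emph{sequence of charts} is a sequence of holomorphic embeddings $f_i:B_{R_i}\to X$ with $R_i\to\infty$. A K\"ahler form $\omega_0$ on $\C^n$ \emph{fits along} $(f_i)$ if for every $R$ and all large $i$ there is a K\"ahler form $\omega\in c_1(L)$ with $f_i^*\omega=\omega_0$ on $B_R$.

Identify $\C^n$ with $T_pX$, and choose local coordinates at $p$ inducing this identification. We call $(f_i)$ an \emph{asymptotic dilation at $p$} if $f_i(0)=p$ and $\tau_i^{-1}f_i\to\mathrm{id}$ locally uniformly, for some positive numbers $\tau_i\to0$.
\end{definition}

The last notion does not depend on the choice of such coordinates. In the language of \cite{WN18}, $\omega_0$ \emph{fits into $(X,L)$ at $p$} if it fits along some sequence of charts with $f_i(0)=p$. Theorem D of \cite{WN18} says that $dd^c\phi_0$ fits at $p$ if $\phi_{L,p}-\phi_0\to+\infty$ at infinity, and the charts in its proof are dilations. Conjecture E of \cite{WN18} is the following converse: if $\omega_0$ fits along $(f_i)$, where $f_i(0)=p$ and $\tau_i^{-1}Df_i(0)\to\mathrm{id}$ with $\tau_i\to0$, then $\omega_0$ has a potential $\phi_0\le\phi_{L,p}+O(1)$.

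A hypothesis on $Df_i(0)$ alone is too weak, because it is unaffected by shears of $\C^n$ (Remark \ref{remshear}). The substance of the conjecture is therefore the case of asymptotic dilations.

\subsection{Main results}

We write $u\le v+o(\ln|z|)$ if $u\le v+\epsilon\ell+O(1)$ for every $\epsilon>0$.

\begin{customthm}{A}\label{thmA}
For a K\"ahler form $\omega_0$ on $T_pX$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\omega_0$ fits along some asymptotic dilation at $p$;
\item[(ii)] $\omega_0$ fits along every asymptotic dilation at $p$;
\item[(iii)] $\omega_0=dd^c\phi_0$ with $\phi_0\le\phi_{L,p}+o(\ln|z|)$.
\end{enumerate}
\end{customthm}

Condition (iii) is again a growth condition: it is equivalent to $\phi_0\le\hat\phi_{L,p}+O(1)$ for a certain envelope $\hat\phi_{L,p}$ of $\phi_{L,p}$ (Proposition \ref{propenv}). Our second result says that the error term in (iii) is optimal.

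\begin{customthm}{B}\label{thmB}
There are a rational surface $X$, an ample line bundle $L$ and a torus-invariant K\"ahler form $\omega_0$ on $\C^2$ with the following property. For every continuous function $g$ on $[0,\infty)$ with $g(r)=o(\ln r)$ at infinity, there are a point $p\in X$ and an identification $\C^2\cong T_pX$ such that $\omega_0$ fits along every asymptotic dilation at $p$, but has no potential bounded above by
$$\phi_{L,p}+g(|z|)+O(1).$$
\end{customthm}

Taking $g=0$ we see that Conjecture E fails even for exact dilations. We also give an explicit counterexample, with the Fubini-Study form and a del Pezzo surface (Proposition \ref{propdp}).

Next we drop the assumption on the charts. It is known from \cite{WN15} that $\phi_{L,p}$ then no longer controls the forms that fit. We show that each sequence of K\"ahler embeddings has its own growth condition, and that no volume is lost.

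\begin{customthm}{C}\label{thmC}
Let $L$ be ample and let $(f_i)$ be any sequence of charts along which some K\"ahler form $dd^c\phi_0$ fits. After passing to a subsequence and trivializing $f_i^*L$ suitably, $f_i^*H^0(X,kL)$ converges for each $k$ to a space $W_k$ of entire functions of the same dimension. Moreover there is a locally bounded function $\phi_f\ge\phi_0-O(1)$ on $\C^n$ with the following properties.
\begin{enumerate}
\item Outside an analytic hypersurface $Z$, $\phi_f$ is continuous, psh and equal to
$$\sup\Big\{\frac1k\ln|g|^2: g\in W_k,\ \sup_{B_1}|g|\le1,\ k\ge1\Big\},$$
and $\int_{\C^n\setminus Z}MA(\phi_f)=(L^n)$.
\item Every K\"ahler form that fits along $(f_i)$ has a potential $\le\phi_f+O(1)$. The converse holds if $\phi_f\to+\infty$ at infinity, in particular if $\phi_0$ does.
\item If the $f_i$ converge locally uniformly to a point, then one can take $Z=\emptyset$. In this case a K\"ahler form fits along $(f_i)$ if and only if it has a potential which is a locally uniform limit of functions $\frac1k\ln\sum_j|g_j|^2$ with $g_j\in W_k$.
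\end{enumerate}
\end{customthm}

We do not classify the algebras $\bigoplus W_k$ that occur. If the charts do not converge to a point and $\phi_f$ does not tend to $+\infty$, we prove only the necessity of the condition in (2).

\subsection{Big classes}

Let $\alpha$ be a big $(1,1)$-class on a compact K\"ahler manifold, and let $p$ lie in its ample locus $Amp(\alpha)$. There is still a growth condition $\phi_{\alpha,p}+O(1)$ on $T_pX$, which for $\alpha=c_1(L)$ is $\phi_{L,p}+O(1)$ (Section \ref{secgrowth}). In Definition \ref{deffit} we replace $c_1(L)$ by $\alpha$. If $\alpha$ is not K\"ahler, we let $\omega$ be a K\"ahler current with analytic singularities, as in \cite{WN18}.

\begin{customthm}{A'}\label{thmAp}
Theorem \ref{thmA} holds, with $\phi_{\alpha,p}$ in place of $\phi_{L,p}$, for every big class $\alpha$ on a compact K\"ahler manifold and every $p\in Amp(\alpha)$.
\end{customthm}

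In fact the same condition describes all rescaled limits at $p$ of closed positive currents in $\alpha$ (Theorem \ref{thmlimits}).

\subsection{Outline of proofs}

Let $v$ be a rescaled limit of potentials in $\alpha$. A mixed mass estimate shows that $\max(v,\phi_{\alpha,p})$ has Monge-Amp\`ere mass at most $\vol(\alpha)$, which is already the mass of $\phi_{\alpha,p}$. This forces $v$ to lie below the envelope of $\phi_{\alpha,p}$. The envelope exceeds $\phi_{\alpha,p}$ only by $o(\ln|z|)$, because $\phi_{\alpha,p}$ lies between two nearby multiples of a function with analytic singularities at infinity. A gluing argument gives the other direction of Theorem \ref{thmAp}.

For Theorem \ref{thmB} we let $p$ move along an elliptic curve. At a very general point the growth condition has irrational degree. Solutions of Pell's equation give a dense set of points where the growth drops in some direction, and we conclude by Baire's theorem.

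For Theorem \ref{thmC} we use the form that fits to bound the extremal functions of the sets $f_i(B_1)$, and then approximate these by sections, uniformly in $i$.

\subsection{Related work}

The relation between K\"ahler embeddings of standard balls and Seshadri constants goes back to McDuff-Polterovich \cite{MP}. The gluing we use is that of \cite{WN18,WN15}. The volume formula for $\phi_{\alpha,p}$ is not new: it is \cite[Thm. A']{WN18} for line bundles, and in general it follows from \cite{WN24}. Envelopes of singularity types were introduced by Ross-Witt Nystr\"om \cite{RWN}, and we rely on the results of Darvas-Di Nezza-Lu \cite{DDL} about them.

The del Pezzo example uses a nef line bundle without semipositive metrics of the kind found by Koike \cite{Koike}. The dense jumping behind Theorem \ref{thmB} is modelled on Lesieutre's example \cite{Les} showing that nefness of $\mathbb{R}$-divisors is not open in families; see also Pan-Shen \cite{PS}. The approximation by sections in Section \ref{secarb} is Demailly's method \cite{Dem92}.

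\section{Preliminaries}

All manifolds are connected, and $dd^c=\frac{i}{2\pi}\partial\bar\partial$. Metrics of line bundles are written additively. A positive metric is smooth and strictly psh, and $PSH(X,L)$ is the set of singular positive metrics.

\subsection{Currents and volumes}

A quasi-psh function has \emph{analytic singularities} if it is locally of the form $a\ln\sum|g_j|^2+O(1)$, with $a>0$ fixed and $g_j$ holomorphic, and is smooth off its polar set. The ample locus $Amp(\alpha)$ consists of the points near which some K\"ahler current in $\alpha$ with analytic singularities is smooth. By Demailly's regularization theorem \cite{Dem92}, a potential of a K\"ahler current is bounded above by a potential of a K\"ahler current with analytic singularities in the same class.

The volume $\vol(\alpha)>0$ of a big class is the non-pluripolar mass of a current with minimal singularities \cite{BEGZ}. The mass of a non-pluripolar product decreases when its factors become more singular \cite[Thm. 1.1]{DDL}. Hence
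\begin{equation}\label{eqmixed}
\int_X\langle T_1\wedge\dots\wedge T_n\rangle\le\vol(\alpha)
\end{equation}
for all closed positive currents $T_j\in\alpha$.

If $Y$ is a smooth hypersurface meeting $Amp(\alpha)$, the restricted volume $\vol_{X|Y}(\alpha)$ is the supremum of the masses on $Y$ of the K\"ahler currents in $\alpha$ with analytic singularities. By regularization and monotonicity, it equals the non-pluripolar mass on $Y$ of a current with minimal singularities.

\begin{theorem}[{\cite[Thm. C]{WN24}}]\label{thmder}
In this situation $\frac{d}{dt}\big|_{t=0}\vol(\alpha+t\{Y\})=(\dim X)\vol_{X|Y}(\alpha)$.
\end{theorem}

\subsection{Psh functions of logarithmic growth}

A psh function $u\le C\ell+O(1)$ on $\C^n$ defines a $C\omega_{FS}$-psh function $u-C\ell$ on $\PP^n$. If $u$ is locally bounded we put $m(u):=\int_{\C^n}MA(u)$, where $MA(u)=(dd^cu)^n$. Theorems 1.1, 1.8 and 1.3 of \cite{DDL} specialize as follows.

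\begin{theorem}\label{thmDDL}
Let $u,w$ be locally bounded psh functions of logarithmic growth.
\begin{enumerate}
\item If $u\le w+O(1)$ then $m(u)\le m(w)$.
\item $\int_{\C^n}dd^cw\wedge(dd^cu)^{n-1}\ge m(w)^{1/n}m(u)^{(n-1)/n}$.
\item If $u\le w$ and $m(u)=m(w)>0$, then $w$ is almost everywhere the limit of an increasing sequence of psh functions $w_j\le u+C_j$, with $C_j\in\mathbb{R}$.
\end{enumerate}
\end{theorem}

The next lemma is the known fact that analytic singularities are of model type \cite[Rem. 4.6]{RWN}.

\begin{lemma}\label{lemmodel}
Let $u$ be a locally bounded psh function on $\C^n$ such that $u-C\ell$ has analytic singularities on $\PP^n$. There is a constant $M$ such that every psh function $v\le u+O(1)$ satisfies $v\le u+\sup_{B_1}v+M$.
\end{lemma}

\begin{proof}
On a log resolution $\mu:Y\to\PP^n$ the current of $u$ pulls back to $[D]+\gamma+dd^cb$, with $D$ an $\mathbb{R}$-divisor, $\gamma$ smooth and $b$ bounded. The function $(v-u)\circ\mu+b$ is $\gamma$-psh off an analytic set and bounded above, so it extends to a $\gamma$-psh function on $Y$. By compactness of normalized $\gamma$-psh functions, its supremum over $Y$ exceeds its supremum over $\mu^{-1}(B_1)$ by at most a fixed constant.
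\end{proof}

\subsection{Gluing}

\begin{lemma}\label{lemglue}
Let $(f_i)$ be a sequence of charts and let $\omega_i\in\alpha$ be K\"ahler forms, or K\"ahler currents with analytic singularities. Assume that on each ball, for large $i$, $f_i^*\omega_i=dd^cv_i$ with $v_i$ smooth, and that $v_i\to v$ locally uniformly. Let $w$ be smooth and strictly psh, with $w>v$ on $\bar B_R$ and $w<v$ on $\partial B_{R'}$ for some $R'>R$. Then for large $i$ there is an $\omega_i'\in\alpha$ of the same kind as $\omega_i$ with $f_i^*\omega_i'=dd^cw$ on $B_R$.
\end{lemma}

\begin{proof}
Take a regularized maximum sufficiently close to the usual one. For large $i$ the smooth strictly psh function $\max_{reg}(w,v_i)$ equals $w$ on $B_R$ and $v_i$ near $\partial B_{R'}$. Transport $\max_{reg}(w,v_i)-v_i$ from $B_{R'}$ to $X$, extend it by zero, and add its $dd^c$ to $\omega_i$.
\end{proof}

Given a smooth strictly psh function $\phi_0$ and $R>0$, we will use the function
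\begin{equation}\label{eqcut}
w:=(1-\epsilon+\epsilon\chi)\phi_0,
\end{equation}
where $\chi$ is smooth, compactly supported and equal to $1$ on $\bar B_R$. For small $\epsilon>0$ it is strictly psh. It equals $\phi_0$ on $B_R$ and $(1-\epsilon)\phi_0$ near infinity.

\section{The growth condition and its envelope}\label{secgrowth}

In this section and the next, $\alpha$ is a big class on a compact K\"ahler manifold $X$ and $p\in Amp(\alpha)$. We choose coordinates centered at $p$ whose range contains $\bar B_1$, and a smooth form $\theta\in\alpha$ which vanishes near this ball. Let $\pi:\tilde X\to X$ be the blowup of $p$, with exceptional divisor $E$. Let $C_{\max}$ be the largest $\lambda$ for which $\pi^*\alpha-\lambda\{E\}$ is pseudoeffective.

Following \cite{WN18}, let $\cX$ be the blowup of $X\times\PP^1$ at $(p,0)$. Its fibers are $X_\tau\cong X$ for $\tau\ne0$ and $X_0=\cE+\tilde X$, where $\cE\cong\PP^n$ and $\cE\setminus\tilde X=T_pX$. We omit pullbacks to $\cX$ from the notation.

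\begin{lemma}\label{lemfixed}
If $b\in\mathbb{R}$ and $c\ge C_{\max}$, every closed positive current $T\in\alpha+b\{X_1\}+c\{\tilde X\}$ satisfies $T\ge(c-C_{\max})[\tilde X]$.
\end{lemma}

\begin{proof}
Let $\nu$ be the generic Lelong number of $T$ along $\tilde X$. The positive current $T-\nu[\tilde X]$ has generic Lelong number zero there, so by regularization its class restricts to a pseudoeffective class on $\tilde X$ (see \cite{Bou}). This restriction is $\pi^*\alpha-(c-\nu)\{E\}$, so $c-\nu\le C_{\max}$.
\end{proof}

Fix $c>C_{\max}$ and put $\beta:=\alpha+\{X_1\}+c\{\tilde X\}$. A closed positive current in $\beta$ can be written as
$$\theta+\omega_{FS}+c[\tilde X]+dd^c\Psi,$$
where $\omega_{FS}$ comes from $\PP^1$. We call $\Psi$ a \emph{potential}. Its restriction $\Psi_\tau$ to $X_\tau$, $\tau\neq0$, is $\theta$-psh or $-\infty$. Its restriction $\Psi_0$ to $T_pX$ is psh or $-\infty$, and $\Psi_0\le c\ell+O(1)$. The map $(z,\tau)\mapsto(\tau z,\tau)$ gives coordinates on $\cX$ near $T_pX$, in which
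$$\Psi(z,\tau)=\Psi_\tau(\tau z),\qquad\Psi(z,0)=\Psi_0(z).$$

\begin{definition}
We set $\phi_{\alpha,p}:=\Phi_0$, where $\Phi$ is a potential with minimal singularities.
\end{definition}

By Lemma \ref{lemfixed} one gets the same potentials with $c=C_{\max}$. Hence \cite[Thm. 8.2]{WN18} says that $\phi_{c_1(L),p}=\phi_{L,p}+O(1)$. From now on we abbreviate $\phi:=\phi_{\alpha,p}$.

Let $T\in\alpha$ be a K\"ahler current with analytic singularities which is smooth near $p$, and smooth everywhere if $\alpha$ is K\"ahler. For a suitable smooth form $\eta\in\{\cE\}$ and small $\delta>0$,
$$T+(1+\delta)\omega_{FS}-\delta\eta+(c-\delta)[\tilde X]$$
is a K\"ahler current in $\beta$. Thus $\beta$ is big, and both $\cE$ and $X_1$ meet $Amp(\beta)$. The potential $\Theta$ of this current satisfies $\Theta_0=\delta\ell+O(1)$. Hence
\begin{equation}\label{eqbounds}
\delta\ell-O(1)\le\phi\le c\ell+O(1).
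\end{equation}
Call a potential \emph{regular} if it defines a K\"ahler current with analytic singularities and is smooth at all points of $\cX\setminus\tilde X$ where $\Theta$ is. A regular potential is smooth near $T_pX$, and on all of $\cX\setminus\tilde X$ if $\alpha$ is K\"ahler.

\begin{lemma}\label{lemreg}
For each $\epsilon\in(0,1)$ there is a regular potential $\Psi$ with
$$(1-\epsilon)\phi-O(1)\le\Psi_0\le\phi+O(1).$$
\end{lemma}

\begin{proof}
The potential $(1-\epsilon)\Phi+\epsilon\Theta$ defines a K\"ahler current. Regularization gives a larger potential $\Psi$ of a K\"ahler current with analytic singularities. It is regular because $\Psi\ge\Theta-O(1)$. The first inequality holds since $\Theta_0$ is bounded below, and the second since $\Phi$ has minimal singularities.
\end{proof}

\begin{proposition}\label{propvol}
We have $m(\phi)=\vol(\alpha)$.
\end{proposition}

\begin{proof}
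Since $\{\cE\}=\{X_1\}-\{\tilde X\}$, Lemma \ref{lemfixed} gives $\vol(\beta+t\{\cE\})=\vol(\beta+t\{X_1\})$ for small $|t|$. By Theorem \ref{thmder}, $\vol_{\cX|\cE}(\beta)=\vol_{\cX|X_1}(\beta)$. The left side is $m(\Phi_0)$ and the right side is the mass of $\Phi_1$. Every $\theta$-psh function on $X$ pulls back to a potential, so $\Phi_1$ has minimal singularities and its mass is $\vol(\alpha)$.
\end{proof}

We define the \emph{envelope} of the growth condition by
$$\hat\phi=\hat\phi_{\alpha,p}:={\sup}^*\{v\text{ psh}: v\le\phi+O(1),\ v\le0\text{ on }B_1\}.$$

\begin{proposition}\label{propenv}
We have $\phi-O(1)\le\hat\phi\le\phi+o(\ln|z|)$. For a psh function $v$ on $T_pX$ the following are equivalent:
\begin{enumerate}
\item[(a)] $v\le\phi+o(\ln|z|)$;
\item[(b)] for each $\epsilon\in(0,1)$ there is a regular $\Psi$ with $\Psi_0-(1-\epsilon)v\to+\infty$ at infinity;
\item[(c)] $v\le\hat\phi+\sup_{B_1}v$.
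\end{enumerate}
\end{proposition}

\begin{proof}
The lower bound on $\hat\phi$ is clear. Take $\Psi$ as in Lemma \ref{lemreg}. Then $\Psi_0-c\ell$ has analytic singularities on $\cE=\PP^n$, so Lemma \ref{lemmodel} applies to $u=\Psi_0/(1-\epsilon)$. Since $\phi\le u+O(1)$ we get
$$\hat\phi\le u+M\le\frac{\phi}{1-\epsilon}+O(1).$$
Together with (\ref{eqbounds}) this proves the upper bound, and so (c) implies (a).

Assume (a). By (\ref{eqbounds}), $(1-\epsilon)v\le(1-\epsilon/2)\phi+O(1)$. Lemma \ref{lemreg}, applied with $\epsilon/4$, then gives (b). If (b) holds then $(1-\epsilon)v\le\phi+O(1)$, so $(1-\epsilon)(v-\sup_{B_1}v)\le\hat\phi$. Letting $\epsilon\to0$ gives (c).
\end{proof}

\section{Rescaled limits and K\"ahler embeddings}

Let $\tau_i\to0$ be positive numbers and write $h_i(z):=\tau_iz$.

\begin{theorem}\label{thmlimits}
If $T_i\in\alpha$ are closed positive currents, then a subsequence of $h_i^*T_i$ converges weakly on $T_pX$ to $dd^cv$, where $v$ is psh and $v\le\phi+o(\ln|z|)$. Conversely, for every such $v$ there are closed positive currents $T_i\in\alpha$ with $h_i^*T_i\to dd^cv$.
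\end{theorem}

\begin{proof}
Write $T_i=\theta+dd^c\psi_i$ and $v_i:=\psi_i\circ h_i$, normalized by $\sup_{B_1}v_i=0$. The function $t\mapsto\sup_{|x|^2\le e^t}\psi_i(x)$ is convex and increasing for $t\le0$. By compactness of normalized $\theta$-psh functions, its increment on $[-1,0]$ is at most a constant $M$ independent of $i$. So its slope is at most $M$ for $t\le-1$. It follows that $v_i\le M\ell$ on any given ball for large $i$. After passing to a subsequence, $v_i\to v$ in $L^1_{loc}$, where $v$ is psh of logarithmic growth.

Let $V:=\vol(\alpha)$ and $w:=\max(v,\phi)$. We claim that $m(w)\le V$. Take $\Psi$ as in Lemma \ref{lemreg}. The functions $u_i:=\Psi_{\tau_i}\circ h_i$ converge to $u:=\Psi_0$ in $C^\infty_{loc}$, and $\max(v_i,u_i)\to\max(v,u)$ in $L^1_{loc}$. Therefore
$$dd^c\max(v_i,u_i)\wedge(dd^cu_i)^{n-1}\to dd^c\max(v,u)\wedge(dd^cu)^{n-1}$$
weakly. Since $\max(\psi_i,\Psi_{\tau_i})$ and $\Psi_{\tau_i}$ are $\theta$-psh, (\ref{eqmixed}) shows that the left side has mass at most $V$ on any given ball. Hence the right side has total mass at most $V$. As $u$ is bounded below and $u\ge(1-\epsilon)\phi-O(1)$, we have $\max(v,u)\ge(1-\epsilon)w-O(1)$. Theorem \ref{thmDDL} and Proposition \ref{propvol} now give
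$$V\ge m(\max(v,u))^{1/n}m(u)^{(n-1)/n}\ge(1-\epsilon)^n\,m(w)^{1/n}V^{(n-1)/n}.$$
Letting $\epsilon\to0$ proves the claim.

Since $w\ge\phi$ it follows that $m(w)=m(\phi)>0$. By Theorem \ref{thmDDL}(3), $w$ is almost everywhere an increasing limit of psh functions $w_j\le\phi+C_j$. Each of these satisfies $w_j\le\hat\phi+\sup_{B_1}w$. Hence $v\le w\le\hat\phi+O(1)$, and the first assertion follows from Proposition \ref{propenv}.

For the converse fix $\epsilon$, take $\Psi$ as in Proposition \ref{propenv}(b), and let $C>0$. Choose $R$ so that $\Psi_0-C>(1-\epsilon)v+1$ outside $B_R$. For large $i$ the function $\max((1-\epsilon)v,\Psi(\cdot,\tau_i)-C)$ equals its second entry near $\partial B_{R+1}$. It therefore patches with $\Psi_{\tau_i}-C$ to give a $\theta$-psh function on $X$. The rescalings of these functions converge to $\max((1-\epsilon)v,\Psi_0-C)$. Now let $C\to\infty$, then $\epsilon\to0$, and use a diagonal argument.
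\end{proof}

We can now prove Theorem \ref{thmAp}, which contains Theorem \ref{thmA}.

\begin{proof}[Proof of Theorem \ref{thmAp}]
Clearly (ii) implies (i).

Assume (i), and let $F_i:=\tau_i^{-1}f_i\to\mathrm{id}$. By a diagonal argument there are closed positive currents $T_i\in\alpha$ with $F_i^*h_i^*T_i=f_i^*T_i=\omega_0$ on balls exhausting $\C^n$. The inverses $F_i^{-1}$ converge to the identity in $C^\infty_{loc}$, so $h_i^*T_i\to\omega_0$. Thus (iii) follows from Theorem \ref{thmlimits}.

Assume (iii). Let $(f_i)$ be an asymptotic dilation, let $R>0$, and define $w$ by (\ref{eqcut}). By Proposition \ref{propenv} there is a regular $\Psi$ with $\Psi_0-w\to+\infty$. After adding a constant to $w$ we have $w>\Psi_0$ on $\bar B_R$, and $w<\Psi_0$ on some larger sphere. For large $i$, $\omega_i:=\theta+dd^c\Psi_{\tau_i}$ is a K\"ahler current with analytic singularities, and it is a K\"ahler form if $\alpha$ is K\"ahler. On any given ball $f_i^*\omega_i$ has the smooth potential $\Psi(\tau_i^{-1}f_i(z),\tau_i)$, which converges uniformly to $\Psi_0$. Lemma \ref{lemglue} now gives (ii).
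\end{proof}

\section{Sharpness of the error term}

We will use the following observation. If $\phi_0$ is bounded below, then any potential of $dd^c\phi_0$ which is at most $C\ell+O(1)$ equals $\phi_0$ plus a constant. Indeed, the difference is pluriharmonic and at most $C\ell+O(1)$.

\begin{remark}\label{remshear}
Let $n\ge2$ and $A(z):=(z_1+z_2^d,z_2,\dots,z_n)$ with $d\ge2$. By (\ref{eqbounds}) and Theorem \ref{thmA}, $\delta\,dd^c\ell$ fits along dilations $f_i$. Hence $\delta\,dd^c(\ell\circ A)$ fits along $f_i\circ A$, which has the same derivative at $0$ as $f_i$. For $d\delta>c$ this form has no potential below $\phi_{L,p}+o(\ln|z|)$. So in Theorem \ref{thmA} one cannot replace the convergence of $\tau_i^{-1}f_i$ by that of its derivative at $0$.
\end{remark}

\subsection{A semicontinuity lemma}

Let $L$ be ample and $q\in X$. Fix coordinates and a trivialization of $L$ near $q$, and use translated coordinates at nearby points $p$. Then (\ref{eqdef}) defines functions $\phi_{L,p}$ on one and the same $\C^n$. In the next lemma $\pi$ and $E$ refer to the blowup of $q$.

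\begin{lemma}\label{lemsemi}
There is a constant $M_q$ with the following property. Let $p_j\to q$ and $\xi_j\to\xi$, with $|\xi|=1$. Let $s_j\in H^0(X,k_jL)$ be nonzero sections with $|s_j|^2\le e^{k_j\varphi}$ and $\lambda_j:=\ord_{p_j}(s_j)/k_j\to\lambda$. Put
$$a_j:=\frac1{k_j}\ln|s_{j,hom}(\xi_j)|^2,$$
the lowest order part being taken at $p_j$. Then $\limsup a_j\le M_q$. If $a_j$ is bounded below, then $\pi^*L-\lambda E$ has a singular positive metric which is finite at $[\xi]\in E$.
\end{lemma}

\begin{proof}
For small $r>0$ and large $j$ the functions
$$U_j(z,\tau):=\frac1{k_j}\ln\big|\tau^{-k_j\lambda_j}s_j(p_j+\tau z)\big|^2$$
are psh for $|z|<2$, $|\tau|\le r$, and $U_j(\xi_j,0)=a_j$. The $\lambda_j$ are Lelong numbers of currents in $c_1(L)$, so they are bounded in terms of $L$. The maximum principle in $\tau$ therefore gives a uniform bound $U_j\le M_q$.

If $a_j$ is bounded below, the same argument shows that $\frac1{k_j}\ln|s_j|^2-\varphi$ does not tend uniformly to $-\infty$. Along a subsequence we then have $\frac1{k_j}\ln|s_j|^2\to\psi\in PSH(X,L)$ and $U_j\to U$ in $L^1_{loc}$, where $U$ is psh and
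$$U(z,\tau)=\psi(q+\tau z)-\lambda\ln|\tau|^2\qquad(\tau\neq0).$$
Since $U\le M_q$, the Lelong number of $\psi$ at $q$ is at least $\lambda$. So $\pi^*\psi-\lambda\ln|s_E|^2$ is a singular positive metric of $\pi^*L-\lambda E$, where $s_E$ defines $E$. Near $(\xi,0)$, $U$ is the pullback of this metric up to a pluriharmonic term. Hartogs' lemma gives $U(\xi,0)\ge\limsup a_j>-\infty$.
\end{proof}

\subsection{An explicit counterexample}

Let $X$ be a del Pezzo surface of degree one with an irreducible nodal curve $C\in|-K_X|$, and let $L=-K_X$. As $p$ runs through the smooth points of $C$, the bundle $N_p:=L_{|C}\otimes\cO_C(-p)$ runs through $\mathrm{Pic}^0(C)\cong\C^*$.

\begin{proposition}\label{propdp}
If $|N_p|\ne1$, then $\omega_{FS}=dd^c\ell$ fits along every asymptotic dilation at $p$, but $\ell-\phi_{L,p}$ is not bounded above.
\end{proposition}

\begin{proof}
The strict transform $\tilde C\in|\pi^*L-E|$ is irreducible with $\tilde C^2=0$, hence nef. So the Seshadri constant at $p$ is $1$, and $\ord_p(s)\le k$ for nonzero $s\in H^0(X,kL)$. By \cite[Thm. B]{WN18}, $\lambda\ell\le\phi_{L,p}+O(1)$ whenever $\lambda$ is less than the Seshadri constant. Thus $\omega_{FS}$ fits by Theorem \ref{thmA}.

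Suppose that $\ell\le\phi_{L,p}+O(1)$, and let $\xi$ be a unit vector tangent to $C$. Evaluating at the points $j\xi$, we find data as in Lemma \ref{lemsemi}, with $p_j=q=p$, such that
$$a_j+\lambda_j\ln j^2\ge\ln j^2-O(1).$$
Since $\lambda_j\le1$, $a_j$ is bounded below. Since $a_j$ is bounded above, $\lambda_j\to1$. So $\pi^*L-E$ has a singular positive metric which is finite at a point of $\tilde C$. On the normalization $\PP^1$ of $\tilde C$ the bundle is trivial, and the metric becomes a subharmonic function, hence a finite constant. But its values at the two preimages of the node differ by $\ln|N_p|^2\ne0$, a contradiction.
\end{proof}

\subsection{A rational surface}

We turn to Theorem \ref{thmB}. Take a smooth curve of bidegree $(2,2)$ in $\PP^1\times\PP^1$. Choose nine points on it, lying on nine distinct fibers of the first projection, each transversal to the curve. Let $X$ be the blowup of these points, with exceptional curves $E_1,\dots,E_9$. Let $C\in|-K_X|$ be the strict transform of the curve, which is elliptic. Let $F$ be the class of a fiber and put $G:=E_1-E_2$. Then
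$$C^2=-1,\quad C\cdot F=2,\quad F^2=0,\quad G^2=-2,\quad G\cdot C=G\cdot F=0.$$
We set
$$L:=3C+3F+G=3C+2F+E_1+E_2',$$
where $E_2'=F-E_2$ is the other component of the fiber containing $E_2$. We have $L^2=25$, $L\cdot C=3$ and $L\cdot E_1=L\cdot E_2'=2$. Every other irreducible curve has positive intersection with $C$ or with $F$, because $C$ meets all components of all fibers. So $L$ is ample by Nakai's criterion.

Let $\Delta\subset C$ be a small disc over which the fibers are irreducible and transversal to $C$. Near $\Delta$ we use coordinates in which $z_1$ defines $C$ and $z_2$ is a coordinate on the base of the fibration. Blow up a point $p\in\Delta$, and let $\tilde C$ and $\tilde F$ be the strict transforms of $C$ and of the fiber through $p$. Then $\tilde C=-K_{\tilde X}$, $\tilde C^2=-2$, $\tilde F^2=-1$ and $\tilde C\cdot\tilde F=1$. Put
$$M:=E+2\tilde C+3\tilde F=\pi^*(2C+3F)-4E,\qquad P_s:=G+sM,\qquad s_0:=1/\sqrt2,$$
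where we write $G$ also for $\pi^*G$. The classes $G$ and $M$ are orthogonal to each other and to $\tilde C$ and $\tilde F$, and $M^2=M\cdot E=M\cdot\pi^*F=4$. Hence $P_s^2=4s^2-2$, and $P_s$ lies in the open positive cone for $s>s_0$. We also have
\begin{equation}\label{eqzar}
\pi^*L-(6-s)E=P_s+(3-2s)\tilde C+(3-3s)\tilde F.
\end{equation}

\begin{lemma}\label{lemcurves}
Let $s_0<s<1$ and let $\Gamma\ne\tilde C,\tilde F$ be an irreducible curve with $P_s\cdot\Gamma\le0$. Then $\Gamma$ is disjoint from $\tilde C\cup\tilde F$, and $\Gamma\cdot E>0$.
\end{lemma}

\begin{proof}
Let $a:=\Gamma\cdot\tilde C\ge0$ and $b:=\Gamma\cdot\tilde F\ge0$. By adjunction $\Gamma^2\ge a-2$. The effective divisor $\Gamma':=\Gamma+(a+b)\tilde C+(a+2b)\tilde F$ is orthogonal to $\tilde C$ and $\tilde F$, and
$$\Gamma'^2=\Gamma^2+(a+b)^2+b^2\ge a-2+(a+b)^2+b^2.$$
If $(a,b)\ne(0,0)$ then $\Gamma'^2\ge0$, and the Hodge index theorem gives $P_s\cdot\Gamma=P_s\cdot\Gamma'>0$. Hence $a=b=0$, and in particular $\Gamma\ne E$. Now (\ref{eqzar}) gives $(6-s)E\cdot\Gamma\ge\pi^*L\cdot\Gamma>0$.
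\end{proof}

Let $S$ be the set of $p\in C$ such that $\cO_C(jp)$ extends to a line bundle on $X$ for some $j\ge1$. It is countable, since $\mathrm{Pic}(X)$ is countable and $C$ is elliptic. Put
$$v_s:=3\ln|z_1|^2+(3-s)\ln|z_2|^2.$$

\begin{proposition}\label{propgeneric}
If $p\in\Delta\setminus S$ then $v_{s_0}\le\phi_{L,p}+o(\ln|z|)$.
\end{proposition}

\begin{proof}
Since $p\notin S$, no curve disjoint from $\tilde C$ has positive intersection with $E$. Let $s\in(s_0,1)$ be rational. By Lemma \ref{lemcurves}, $P_s$ is nef and big, and positive on all irreducible curves other than $\tilde C$ and $\tilde F$.

We claim that $A:=P_s-\eta(2\tilde C+3\tilde F)$ is ample for small rational $\eta>0$. Write $P_s$ as the sum of an ample and an effective $\mathbb{Q}$-divisor. For small $\eta$ we have $A^2>0$, and $A$ is positive on all curves outside the support of the effective part. Of the finitely many remaining curves, $\tilde C$ and $\tilde F$ have $A$-degree $\eta$, and the others have positive $P_s$-degree. The claim follows from Nakai's criterion.

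By Serre vanishing, for $k$ large and divisible every section of $kA_{|E}=\cO(k(4s-5\eta))$ extends to $\tilde X$. Extend the monomial $z_1^{k(2s-2\eta)}z_2^{k(2s-3\eta)}$, and multiply it by the section defining $k(3-2s+2\eta)\tilde C+k(3-3s+3\eta)\tilde F$. By (\ref{eqzar}) we obtain a section of $kL$ whose lowest order part is a nonzero multiple of $z_1^{3k}z_2^{k(3-s)}$. So $v_s\le\phi_{L,p}+O(1)$. It remains to note that $v_{s_0}\le v_s+(s-s_0)\ell$.
\end{proof}

\begin{proposition}\label{propspecial}
For each $q$ in a dense subset of $\Delta$ there are an $s>s_0$ and a unit vector $\xi$ with $\xi_1\xi_2\ne0$ such that
$$\limsup_{j\to\infty}\phi_{L,p_j}(t\xi)\le(6-s)\ln t^2+M_q$$
for every $t\ge1$ and every sequence $p_j\to q$.
\end{proposition}

\begin{proof}
Let $x,y$ be positive integers with $x^2-2y^2=1$. On the blowup of $q$ the class $D:=xG+yM$ satisfies $D^2=-2$ and $D\cdot K_{\tilde X}=0$, so $\chi(\cO(D))=0$. Its restriction to $\tilde C$ is trivial precisely when
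$$\cO_C(4yq)\cong\cO_X(xG+2yC+3yF)_{|C}.$$
The right side has degree $4y$, so the solutions $q$ form a coset of the $4y$-torsion subgroup of $C$. Pell's equation has solutions with $y$ arbitrarily large. Hence the points $q$ obtained in this way are dense in $\Delta$. Fix one of them.

Both $-D$ and $K_{\tilde X}-D$ are negative on the nef class $\pi^*F$, so by Serre duality $h^2(K_{\tilde X}+D)=h^2(D)=0$. The exact sequence
$$0\to\cO(K_{\tilde X}+D)\to\cO(D)\to\cO_{\tilde C}\to0$$
then gives $h^0(D)=h^1(D)\ge h^1(\cO_{\tilde C})=1$. Thus $D$ is effective. As $P_{s_0}\cdot D=-2(x-\sqrt2y)<0$, there are an $s\in(s_0,1)$ and an irreducible component $\Gamma$ of $D$ with $P_s\cdot\Gamma<0$. By Lemma \ref{lemcurves}, $\Gamma$ meets $E$ at a point $[\xi]$ with $\xi_1\xi_2\ne0$. By (\ref{eqzar}),
\begin{equation}\label{eqneg}
(\pi^*L-\lambda E)\cdot\Gamma<0\qquad\text{for }\lambda\ge6-s.
\end{equation}

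We may assume that the upper limit in the statement is not $-\infty$. After passing to a subsequence, it is the limit of $a_j+\lambda_j\ln t^2$ for some data as in Lemma \ref{lemsemi}, and $a_j$ is bounded below. So $\pi^*L-\lambda E$ has a singular positive metric which is not identically $-\infty$ on $\Gamma$. Its degree on $\Gamma$ is therefore nonnegative, and (\ref{eqneg}) gives $\lambda<6-s$. Since $\limsup a_j\le M_q$, the estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\delta>0$ be less than all Seshadri constants of $L$, so that $\delta\ell\le\phi_{L,p}+O(1)$ for each $p$. Let $h$ be a smooth convex function on $\mathbb{R}$ which vanishes near $-\infty$, with $h'<1$ and $h(t)-\max(t,0)$ bounded. Then
$$\phi_0:=\delta\ell+h(v_{s_0}-\delta\ell)=\max(\delta\ell,v_{s_0})+O(1)$$
is smooth and torus-invariant on $\C^2$, and $\omega_0:=dd^c\phi_0\ge(1-h')\delta\,dd^c\ell>0$. By Proposition \ref{propgeneric} and Theorem \ref{thmA}, $\omega_0$ fits along every asymptotic dilation at every $p\in\Delta\setminus S$.

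Given $g$, let $U_N$ be the interior of the set of $p\in\Delta$ with
$$\sup_z\big(\phi_0(z)-\phi_{L,p}(z)-g(|z|)\big)>N.$$
Let $q,s,\xi$ be as in Proposition \ref{propspecial}. Since $\phi_0(t\xi)\ge(6-s_0)\ln t^2-O(1)$, we can choose $t\ge1$ with
$$\phi_0(t\xi)-g(t)>(6-s)\ln t^2+M_q+N.$$
The proposition then shows that $q\in U_N$. So each $U_N$ is open and dense in $\Delta$. By Baire's theorem there is a point $p\in\bigcap_NU_N\setminus S$. At this point $\phi_0$ is not bounded by $\phi_{L,p}+g(|z|)+O(1)$. By the observation at the start of this section, neither is any other potential of $\omega_0$.
\end{proof}

\section{Arbitrary sequences of embeddings}\label{secarb}

In this section we prove Theorem \ref{thmC}. Let $\omega_0=dd^c\phi_0$ fit along $(f_i)$. After shrinking the radii, still with $R_i\to\infty$, there are for large $i$ positive metrics $\phi_i$ of $L$ with $f_i^*dd^c\phi_i=\omega_0$ on $B_{R_i}$. We trivialize $f_i^*L$ so that $f_i^*\phi_i=\phi_0$, and $f_i^*K_X$ by $dz:=dz_1\wedge\dots\wedge dz_n$. Sections and metrics then pull back to functions.

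\subsection{Uniform estimates}

\begin{lemma}\label{lembern}
For each $R\ge1$ there is a $C_R$ such that, for large $i$ and all $\psi\in PSH(X,L)$,
$$\sup_{B_R}f_i^*\psi\le\sup_{B_1}f_i^*\psi+C_R.$$
\end{lemma}

\begin{proof}
We may assume that $\sup_{B_1}f_i^*\psi=\inf_{B_1}\phi_0$. Then $u:=f_i^*\max(\psi,\phi_i)$ is at least $\phi_0$, with equality on $B_1$. We have
$$\int_{B_{2R}}dd^cu\wedge\omega_0^{n-1}\le\int_Xdd^c\max(\psi,\phi_i)\wedge(dd^c\phi_i)^{n-1}=(L^n),$$
so the Riesz mass of $u$ on $B_{2R}$ is uniformly bounded. By Jensen's formula the mean of $u$ over $\partial B_{2R}$ exceeds its mean over $\partial B_{1/2}$ by at most a uniform constant. Since $u\ge\phi_0$, the Poisson formula then bounds $u$ from above on $B_R$.
\end{proof}

\begin{lemma}\label{lemext}
For each $R$ there are $k_0$ and $C$ such that the following holds for large $i$. If $\psi\in PSH(X,L)$ is locally bounded, $k\ge0$ and $x\in\bar B_R$, then there is an $s\in H^0(X,K_X+(k+k_0)L)$ with
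$$|f_i^*s(x)|^2=e^{kf_i^*\psi(x)},\qquad\int_X|s|^2e^{-k\psi-k_0\phi_i}\le C.$$
\end{lemma}

\begin{proof}
The Ohsawa-Takegoshi theorem \cite{OT} gives a holomorphic function $g$ on $x+B_1$ with $|g(x)|^2=e^{kf_i^*\psi(x)}$ and $\int|g|^2e^{-kf_i^*\psi}\le C_n$. Let $\chi$ be the translate by $x$ of a fixed cutoff function, supported in $B_1$ and equal to $1$ near $0$. Put $\rho:=n\chi\ln|z-x|^2\le0$, and choose $k_0$ so that $(k_0-1)\omega_0+dd^c\rho\ge0$ for all $x\in\bar B_R$.

Transport these objects to $X$ by $f_i$. The metric $k\psi+k_0\phi_i+\rho$ has curvature at least $dd^c\phi_i$. Solve $\bar\partial r=\bar\partial(\chi g\,dz)$ using the $L^2$ estimate \cite{Dem82} for this weight and the K\"ahler form $dd^c\phi_i$. On the support of $\bar\partial\chi$ the function $\rho$ is bounded and $\phi_i$ equals $\phi_0$. So the weighted norm of $r$ is bounded in terms of $R$ and $\phi_0$ only. Since $e^{-\rho}$ is not integrable at $x$, $r$ vanishes there, and $s:=\chi g\,dz-r$ has the required properties.
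\end{proof}

\subsection{The limit algebra}

Choose bases of $f_i^*H^0(X,kL)$ that are orthonormal in $L^2(B_2)$. By Lemma \ref{lembern} they are locally uniformly bounded. After passing to a diagonal subsequence they converge locally uniformly, for every $k$, to an orthonormal basis of a space $W_k$ of entire functions. Any sequence in $f_i^*H^0(X,kL)$ that is bounded on $B_1$ subconverges to an element of $W_k$. In particular $W_kW_{k'}\subseteq W_{k+k'}$.

To pass from adjoint bundles to multiples of $L$, fix $k_1$ such that $k_1L-K_X$ is globally generated, and a nonzero section $\sigma$ of it. If the $f_i$ converge to a point, choose $\sigma$ nonzero at that point.

\begin{lemma}\label{lemtwist}
Along a subsequence there are constant multiples $\sigma_i$ of $\sigma$ such that $f_i^*\sigma_i$ converges locally uniformly to an entire function $\sigma_\infty\not\equiv0$.
\end{lemma}

\begin{proof}
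Lemma \ref{lemext} with $k=0$ and $x=0$ gives sections $e_i$ of $K_X+k_0L$ whose pullbacks subconverge to an entire function $e$ with $e(0)\ne0$. Normalize $\sigma_i$ by $\sup_{B_1}|f_i^*(e_i\sigma_i)|=1$. Then $f_i^*(e_i\sigma_i)$ subconverges to a nonzero element of $W_{k_0+k_1}$. So $f_i^*\sigma_i$ converges locally uniformly off $\{e=0\}$, and by the maximum principle it does so everywhere.
\end{proof}

We put $Z:=\{\sigma_\infty=0\}$. If the $f_i$ converge to a point, then $Z=\emptyset$ by Hurwitz's theorem. Let $\phi_W$ be the supremum in Theorem \ref{thmC}(1), and let
$$\psi_i:=\sup\{\psi\in PSH(X,L): f_i^*\psi\le0\text{ on }B_1\},\qquad u_i:=f_i^*\psi_i.$$
The extremal metric $\psi_i$ is locally bounded and psh. Its Monge-Amp\`ere measure has mass $(L^n)$ and is supported in $f_i(\bar B_1)$ (see \cite{GZ}). On $B_R$ we have $\phi_0-\sup_{B_1}\phi_0\le u_i\le C_R$.

\begin{proposition}\label{propconv}
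The functions $u_i$ converge to $\phi_W$ locally uniformly on $\C^n\setminus Z$. There $\phi_W$ is continuous and psh, and $\int_{\C^n\setminus Z}MA(\phi_W)=(L^n)$.
\end{proposition}

\begin{proof}
Let $u_{i,d}$ be the supremum of $\frac1d\ln|g|^2$ over all $g\in f_i^*H^0(X,dL)$ with $\sup_{B_1}|g|\le1$. Define $u_{\infty,d}$ in the same way from $W_d$. Then $u_{i,d}\le u_i$ and $\phi_W=\sup_du_{\infty,d}$. The continuous functions $e^{du_{i,d}}$ converge locally uniformly to $e^{du_{\infty,d}}$.

Let $Q\subset B_R\setminus Z$ be compact and let $x\in Q$. Take $s$ from Lemma \ref{lemext}, with $\psi=\psi_i$ and $k\ge1$. Below, $C$ denotes constants independent of $i$, $k$ and $x$. Since $\sup_{B_r}u_i$ is convex in $\ln r$, we have $ku_i\le C$ on $B_{1+1/k}$. The submean value inequality then gives $\sup_{B_1}|f_i^*s|^2\le Ck^{2n}$. The product $s\sigma_i$ is a section of $dL$, where $d=k+k_0+k_1$, so
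$$ku_i(x)+\ln|f_i^*\sigma_i(x)|^2\le d\,u_{i,d}(x)+\ln(Ck^{2n}).$$
For $i\ge i_0(Q)$ both $u_i$ and $\ln|f_i^*\sigma_i|^2$ are uniformly bounded on $Q$. Hence for these $i$ and all large $d$,
$$u_{i,d}\le u_i\le u_{i,d}+C\frac{\ln d}{d}\qquad\text{on }Q.$$
Letting first $i$ and then $d$ tend to infinity, we see that $u_i$ and $u_{\infty,d}$ both converge uniformly on $Q$ to $\phi_W$.

It follows that $MA(u_i)\to MA(\phi_W)$ on $\C^n\setminus Z$. Since the $u_i$ are uniformly bounded on $B_2$, the measures $MA(u_i)$ are bounded by a fixed multiple of the Bedford-Taylor capacity relative to $B_2$. The pluripolar set $Z\cap\bar B_1$ has neighbourhoods of arbitrarily small capacity. As all the mass lies in $\bar B_1$, none is lost in the limit.
\end{proof}

\subsection{The growth condition}

Let $\cG$ be the set of locally uniform limits on $\C^n$ of sequences $f_i^*\psi_i'$, where the $\psi_i'$ are positive metrics of $L$. For each integer $R$ fix a countable basis of open sets of $C(\bar B_R)$. Pass to a subsequence such that each of these sets either contains the pullback by $f_i$ of a positive metric for all large $i$, or does so for no large $i$. Then a limit along any further subsequence also belongs to $\cG$.

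The set $\cG$ contains $\phi_0$ and is closed under adding constants and under locally uniform limits. Using regularized maxima one sees that it is closed under finite maxima. If $s_j\in H^0(X,kL)$ and $\eta>0$, then $\frac1k\ln(\sum_j|s_j|^2+\eta e^{k\phi_i})$ is a positive metric. Therefore
\begin{equation}\label{eqG}
\frac1k\ln\Big(\sum_j|g_j|^2+\eta e^{k\phi_0}\Big)\in\cG\qquad\text{for }g_j\in W_k,\ \eta>0.
\end{equation}
We define
$$\phi_f:=\sup\{v\in\cG: v\le0\text{ on }B_1\}.$$

\begin{proof}[Proof of Theorem \ref{thmC}]
We have $\phi_0-\sup_{B_1}\phi_0\le\phi_f\le\liminf u_i$, so $\phi_f$ is locally bounded. Letting $\eta\to0$ in (\ref{eqG}) gives $\phi_W\le\phi_f$. Thus (1) follows from Proposition \ref{propconv}.

(2) Suppose that a K\"ahler form $dd^cu$ fits along $(f_i)$. Then there are positive metrics $\psi_i'$ with $\sup_{B_1}f_i^*\psi_i'=0$ such that $f_i^*\psi_i'-u$ is pluriharmonic on balls exhausting $\C^n$. By Lemma \ref{lembern} and Harnack's inequality a subsequence converges locally uniformly. So $dd^cu$ has a potential $v\in\cG$ with $v\le0$ on $B_1$, and then $v\le\phi_f$.

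Conversely, assume that $\phi_f\to+\infty$, and let $u\le\phi_f+O(1)$ be smooth and strictly psh. Given $R$, define $w$ from $u$ as in (\ref{eqcut}), and add a constant so that $w>\phi_f$ on $\bar B_R$. Since $\phi_f-w\ge\epsilon\phi_f-O(1)$, we have $w<\phi_f$ on some larger sphere. By compactness of the sphere, and since $\cG$ is closed under maxima, there is a $v\in\cG$ with $v\le\phi_f$ everywhere and $v>w$ on that sphere. Lemma \ref{lemglue} shows that $dd^cu$ fits along $(f_i)$.

(3) We have seen that $Z=\emptyset$, and that a form that fits has a potential $v=\lim f_i^*\psi_i'\in\cG$. Fix $R\ge1$ and $\epsilon>0$. For $x\in\bar B_R$ apply Lemma \ref{lemext} to $\psi_i'$, multiply by $\sigma_i$, and pass to a limit. This gives $g_x\in W_d$, where $d=k+k_0+k_1$, with
$$|g_x(x)|^2=|\sigma_\infty(x)|^2e^{kv(x)},\qquad\int_{B_{R+1}}|g_x|^2e^{-kv}\le C.$$
Take $k$ large, independently of $x$. By the submean value inequality and the continuity of $v$, the function $\frac1d\ln|g_x|^2$ is then less than $v+\epsilon$ on $\bar B_R$. It is greater than $v-\epsilon$ near $x$. Cover $\bar B_R$ by finitely many such neighbourhoods, with centers $x_j$. For large $N$ the function $\frac1{Nd}\ln\sum_j|g_{x_j}^N|^2$ is within $2\epsilon$ of $v$ on $\bar B_R$.

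Conversely, let $v$ be a smooth strictly psh function which is a locally uniform limit of functions of this form. By (\ref{eqG}), $v\in\cG$. Given $R$, apply Lemma \ref{lemglue} to $w:=v+\epsilon(2\chi-1)$, with $\chi$ as in (\ref{eqcut}) and $\epsilon>0$ small. It shows that $dd^cv$ fits along $(f_i)$.
\end{proof}

\end{document}
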